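\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\prol}{prol}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\qres}{\operatorname{\mathbf{res}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathbb K}
\newcommand{\Ci}{\mathcal C^\infty}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathscr A}
\newcommand{\fnu}{[[\nu]]}
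\newcommand{\qk}{\bm\partial}
\newcommand{\qce}{\bm\delta}
\newcommand{\qD}{\bm D}
\newcommand{\qd}{\bm d}
\newcommand{\qJ}{\bm J}
\newcommand{\qL}{\bm L}
\newcommand{\qH}{\bm H}
\newcommand{\qPhi}{\bm\Phi}
\newcommand{\Mred}{M_{\mathrm{red}}}

\title{Homological Reduction by Rescaling and Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact connected Lie group act on a symplectic manifold with a moment map whose components generate the ideal of the zero fibre and form a complete intersection. The main theorem of H.-C. Herbig's thesis, obtained with Bordemann and Pflaum, contracts the quantum BRST complex continuously onto a Lie algebra cochain complex and yields a continuous star product on the singular quotient. We give an elementary proof. The division and extension theorems of Bierstone and Schwarz are replaced by Lagrange interpolation and a dyadic sum. Homological perturbation theory is replaced by two explicit conjugations.
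\end{abstract}

\section{Introduction}

A mechanical system with symmetry can be subjected to two operations. Quantization, in the formal sense of \cite{BFFLS}, deforms the algebra of functions on the phase space $M$ into a noncommutative algebra. Reduction removes the symmetry by passing to the quotient $\Mred=Z/G$ of the zero fibre $Z=J^{-1}(0)$ of the moment map. For regular quotients a quantization of $M$ descends to $\Mred$. This was shown by Fedosov \cite{Fed} and, with the BRST method of Kostant and Sternberg \cite{KS}, by Bordemann, Herbig and Waldmann \cite{BHW}. In general, however, $\Mred$ is only a stratified symplectic space \cite{SL}.

Herbig's thesis \cite{H} and the article \cite{BHP} carry the BRST method over to singular quotients. Their setting, which is also ours, is a symplectic manifold $M$ with a Hamiltonian action of a compact connected Lie group $G$. The equivariant moment map $J:M\to\g^*$ is subject to two conditions:
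\begin{enumerate}
\item \emph{generating hypothesis:} every smooth function vanishing on $Z$ lies in the ideal generated by the components of $J$;
\item \emph{complete intersection hypothesis:} the Koszul complex of $J$ over $\Ci(M)$ has no homology in positive degrees.
\end{enumerate}
The main theorem \cite[Section 4.3]{H} says that, for any star product with a quantum moment map, the quantum BRST complex contracts continuously onto the cochain complex of a deformed representation of $\g$ on $\Ci(Z)\fnu$. If the star product is strongly invariant, or if $G$ is semisimple, one obtains a continuous star product on $\Mred$. We prove these statements as Theorem~\ref{main}, Corollary~\ref{strong} and Proposition~\ref{semisimple}.

The known proof has an analytic half and an algebraic half. The analytic half splits the Koszul complex continuously. It rests on the division and extension theorems of Bierstone and Schwarz \cite{BS} for real analytic matrices and sets, and it is the deep step. The later accounts \cite{HIP,PRS} also go through real analytic geometry; see \cite{DJ} for related splitting results. The algebraic half applies two perturbation lemmata in succession. For regular quotients, Gutt and Waldmann \cite{GW} construct the reduced product without ghosts, but this does not touch the analytic difficulty of the singular case.

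We shall see that no real analytic geometry is needed, for two reasons. First, the hypotheses say that the equation $\partial u=f$, with $\partial$ the Koszul differential, is smoothly solvable as soon as it is solvable at each point. Lagrange interpolation can be made to respect such pointwise conditions. Second, a moment map is homogeneous transversally to each stratum, so a splitting near the neighbouring strata can be rescaled towards the given one. The whole analytic half thus reduces to Proposition~\ref{cone}, whose only estimate is Taylor's formula. In the algebraic half we write down two invertible operators, $T$ and $\Psi$, which conjugate the quantum differentials into ones for which the theorem is evident. A third operator of the same kind settles the semisimple case. Beyond textbook material we quote only the normal form of a moment map and the existence of a strongly invariant star product, both of which the original proof uses as well.

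Several ingredients are borrowed. The BRST algebra and the formula for the deformed restriction map are those of \cite{KS,BHW,BHP,H}. That a perturbed differential is conjugate to the transferred one is a general principle, proved by Chuang and Lazarev \cite{CL}; we verify the instances we need directly. Extension operators made of interpolation polynomials and cut-off functions go back to Paw{\l}ucki and Ple\'sniak \cite{PP}; compare also \cite{FJW}. Letting the degree grow slowly with the scale is the device behind Borel's lemma. What we believe to be new is Proposition~\ref{cone} and its use for moment maps.

\paragraph{How to read this note.} Section~\ref{prep} fixes the notation. Section~\ref{koszul} contains all of the analysis, and only its final result, Theorem~\ref{contraction}, is used in Section~\ref{quantum}. Functions take values in $\K=\mathbb R$ or $\mathbb C$. The two hypotheses are in force throughout, and $Z\neq\emptyset$.

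\section{Preparatory material}\label{prep}

\subsection{Hamiltonian reduction}

Let $\xi_1,\dots,\xi_\ell$ be a basis of $\g$, with dual basis $\xi^1,\dots,\xi^\ell$ and structure constants $f_{ab}^c$. Repeated indices $a,b,c$ are summed. The Koszul complex is $K_\bullet=\Ci(M,\wedge^\bullet\g)$, with differential the insertion $\partial=\iota(J)=J_a\,\iota(\xi^a)$. The group acts on $K$ and commutes with $\partial$. The infinitesimal action is $L_a=\{J_a,\cdot\}+\ad\xi_a$.

The space $\Ci(Z)$ is the Fr\'echet quotient of $K_0=\Ci(M)$ by the vanishing ideal of $Z$. We extend the restriction map $\res:K_0\to\Ci(Z)$ by zero to $K_i$, $i>0$. The two hypotheses then read
\begin{equation}\label{hyp}
\im\partial=\ker\partial\cap\ker\res.
\end{equation}
The reduced Poisson algebra is $\Ci(\Mred)=\Ci(Z)^G$. Its bracket is computed by taking invariant extensions to $M$, forming their bracket and restricting to $Z$.

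We use the normal form of Marle, Guillemin and Sternberg.

\begin{theorem}[{\cite[Proposition 2.5]{SL}}]\label{normalform}
Let $z\in Z$ have isotropy group $H$, and let $\g=\h\oplus\m$ be an $H$-invariant decomposition. There is a symplectic representation $V$ of $H$, with quadratic moment map $J_V:V\to\h^*$, and an equivariant diffeomorphism of an invariant neighbourhood of $z$ onto an open subset of $G\times_H(\m^*\times V)$, under which $z=[e,0,0]$ and
\[
J[g,s,v]=\Ad_g^*\bigl(s+J_V(v)\bigr).
\]
\end{theorem}

Up to the sign convention, $\langle J_V(v),\xi\rangle=\frac12\omega_V(\xi v,v)$. Hence $J_V$ is invariant under translation by vectors in the subspace $V^\h$ annihilated by $\h$.

\subsection{Deformation quantization}

By a \emph{continuous series} we mean a $\K\fnu$-linear or bilinear map given by a formal power series of continuous maps of Fr\'echet spaces. A linear continuous series has an inverse of the same kind whenever its constant term has a continuous inverse.

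A \emph{continuous star product} on a Fr\'echet Poisson algebra is a bilinear continuous series $\star$ which is associative, has unit $1$, and satisfies
\[
f\star f'=ff'+O(\nu),\qquad f\star f'-f'\star f=\nu\{f,f'\}+O(\nu^2).
\]
Every star product on $M$, being a series of bidifferential operators, is continuous. A \emph{quantum moment map} is a family $\qJ_a=J_a+O(\nu)$ with $[\qJ_a,\qJ_b]_\star=\nu f_{ab}^c\qJ_c$. It defines a representation
\[
\qL_a=\nu^{-1}[\qJ_a,\cdot]_\star+\ad\xi_a=L_a+O(\nu)
\]
of $\g$ on $K\fnu$. The star product is \emph{strongly invariant} if $[J_a,F]_\star=\nu\{J_a,F\}$ for all $F\in\Ci(M)$. In that case we take $\qJ=J$, so that $\qL=L$.

\begin{theorem}[see \cite{MN}]\label{fedosov}
A symplectic manifold with a Hamiltonian action of a compact Lie group has a strongly invariant star product, namely the Fedosov product of an invariant torsion-free symplectic connection.
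\end{theorem}

\section{The Koszul complex}\label{koszul}

\subsection{Split matrix functions}

Let $X$ be a manifold, $E$ a finite-dimensional vector space and $\varphi:X\to\End E$ a smooth map. We regard $\varphi$ as a multiplication operator on $\E=\Ci(X,E)$.

\begin{definition}
We say that $\varphi$ \emph{splits at} $x\in X$ if there are a neighbourhood $U$ of $x$ and a continuous linear map $\sigma:\E\to\E$ such that $\varphi\sigma\varphi f=\varphi f$ on $U$ for all $f\in\E$.
\end{definition}

\begin{lemma}\label{local}
\begin{enumerate}
\item[(i)] Splitting at $x$ depends only on the germ of $\varphi$. It is preserved by changes of coordinates and by conjugation with smooth $GL(E)$-valued maps.
\item[(ii)] $\varphi$ splits at $x$ if and only if its pull-back to $\mathbb R^n\times X$ splits at $(0,x)$.
\item[(iii)] Let $\chi\in\Ci(X)$. If $\varphi$ splits at every point of $\supp\chi$, there is a continuous linear $\sigma$ with $\varphi\sigma\varphi=\chi\varphi$ and $\supp\sigma f\subset\supp\chi$ for all $f$.
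\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace $\sigma$ by $\rho\sigma\rho$, where $\rho$ has small support and equals $1$ near $x$. (ii) In one direction, apply $\sigma$ with $y\in\mathbb R^n$ as a parameter. In the other, apply it to functions independent of $y$ and put $y=0$. (iii) Write $\chi$ as a locally finite sum $\sum\chi_i$ with $\supp\chi_i\subset U_i\cap\supp\chi$, where the $(U_i,\sigma_i)$ are as in the definition, and take $\sigma=\sum\chi_i\sigma_i$.
\end{proof}

\subsection{Homogeneous matrix functions}

Now let $X$ be a Euclidean space with coordinates $x=(s,v)$, and let $B$ be an open ball centred at $0$. Degrees of polynomials are counted with weight $2$ for the coordinates $s$ and weight $1$ for the coordinates $v$.

\begin{proposition}\label{cone}
Let $\varphi:X\to\End E$ be a homogeneous polynomial of degree $2$. Assume that
\begin{enumerate}
\item[(a)] $\varphi$ splits at every point of $B\setminus\{0\}$;
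\item[(b)] every polynomial $p$ with $p(x)\in\im\varphi(x)$ for all $x\in B$ equals $\varphi u$ near $0$ for some smooth $u$.
\end{enumerate}
Then $\varphi$ splits at $0$.
\end{proposition}

\begin{proof}
We may assume $X\neq0$. Let $P$ be the space of $E$-valued polynomials and $P_k$ the subspace of degree $\le k$. In (b) we may take $u\in P$: by homogeneity, a truncation of its Taylor series will do. Linear algebra in each degree gives a linear map $\tau:P\to P$, homogeneous of degree $-2$, with $\varphi\tau\varphi=\varphi$ on $P$. The dilation $(\lambda f)(s,v)=f(s/4,v/2)$ satisfies
\begin{equation}\label{scaling}
\varphi\lambda=4\lambda\varphi,\qquad \lambda\tau=4\tau\lambda .
\end{equation}
Let $\|f\|_r$ be the $\mathcal C^r$-norm of $f$ on $(r+1)\overline B$. These seminorms define the topology of $\E$.

\emph{Step 1: interpolation.} The functionals $f\mapsto\alpha(f(x))$, with $x\in B$ and $\alpha\in E^*$, span $P_k^*$. Call such a functional \emph{special} if $\alpha\circ\varphi(x)=0$. Choose special functionals forming a basis of the subspace of $P_k^*$ spanned by all special ones, and complete them by further functionals of the above form to a basis of $P_k^*$. For $f\in\E$, let $\pi_kf\in P_k$ be the polynomial on which the chosen functionals take the same values as on $f$. Then $\pi_k$ is a projection onto $P_k$ which is continuous for $\|\cdot\|_0$. Moreover,
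\begin{equation}\label{interp}
\pi_k(\varphi\E)\subset\varphi P .
\end{equation}
Indeed, $p=\pi_k\varphi f$ is annihilated by the chosen special functionals, hence by all special functionals. This means that $p(x)\in\im\varphi(x)$ for all $x\in B$, and (b) applies.

\emph{Step 2: one annulus.} Choose $\psi\in\Ci_c(B)$ equal to $1$ near $0$, and put $\psi_j=\lambda^{-j}\psi$ and $\chi_j=\psi_j-\psi_{j+1}$. The support of $\chi=\chi_0$ lies in $B\setminus\{0\}$. By (a) and Lemma~\ref{local}(iii) there is a $\sigma$ with $\varphi\sigma\varphi=\chi\varphi$. We correct it by an operator of finite rank:
\[
\sigma_k=\sigma+(\chi\tau-\sigma)\pi_k .
\]
Since $\varphi(\chi\tau-\sigma)$ vanishes on $\varphi P$, (\ref{interp}) gives the first of the identities
\begin{equation}\label{sigmak}
\varphi\sigma_k\varphi=\chi\varphi,\qquad \sigma_kp=\chi\tau p\quad(p\in P_k),
\end{equation}
and the second is clear. Every $\sigma_kf$ is supported in $\supp\chi$.

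For each $m$ the continuity of $\sigma$ provides an $r(m)$ with $\|\sigma f\|_m\le\mathrm{const}\,\|f\|_{r(m)}$. The correction is controlled by $\|f\|_0$. Hence there are constants $c_k$ such that
\begin{equation}\label{bound}
\|\sigma_kf\|_m\le c_k\|f\|_{r(m)}\qquad\text{for all }m\le k .
\end{equation}
The point is that $r(m)$ does not depend on $k$. Fix a sequence $k(j)\to\infty$ which grows so slowly that $c_{k(j)}\le2^j$ for large $j$.

\emph{Step 3: summation.} On $X\setminus\{0\}$ define
\[
\Sigma f=\sum_{j\ge0}\Sigma_jf,\qquad \Sigma_j=4^j\lambda^{-j}\sigma_{k(j)}\lambda^j .
\]
The sum is locally finite there, because $\Sigma_jf$ is supported in $\supp\chi_j$. By (\ref{scaling}) and (\ref{sigmak}) we have $\varphi\Sigma_j\varphi=\chi_j\varphi$, and therefore $\varphi\Sigma\varphi=\psi\varphi$ on $X\setminus\{0\}$.

We claim that $\Sigma f$ extends smoothly across $0$. Fix $m$ and write $f=p+u$, where $p$ is a polynomial and all derivatives of $u$ of order less than $n=2m+4$ vanish at $0$. For $j\ge j_0$, say, (\ref{scaling}) and (\ref{sigmak}) give $\Sigma_jp=\chi_j\tau p$. These terms add up to $\psi_{j_0}\tau p$, so $\Sigma p$ extends smoothly. For the remainder, Taylor's formula gives $\|\lambda^ju\|_r=O(2^{-jn})$ for each fixed $r$. By (\ref{bound}), for large $j$,
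\[
\|\Sigma_ju\|_m\le4^j\cdot4^{jm}\cdot2^j\,\|\lambda^ju\|_{r(m)}=O(2^{-j}).
\]
Thus $\sum_j\Sigma_ju$ converges in $\mathcal C^m(X,E)$. As $m$ is arbitrary, the claim follows.

We have obtained a linear map $\Sigma:\E\to\E$ with $\varphi\Sigma\varphi=\psi\varphi$. It is continuous as a map into $\Ci(X\setminus\{0\},E)$, so its graph is closed. By the closed graph theorem it is continuous.
\end{proof}

\subsection{Contraction of the Koszul complex}

\begin{theorem}\label{contraction}
There are continuous, $G$-equivariant linear maps $\prol:\Ci(Z)\to K_0$ and $h:K_\bullet\to K_{\bullet+1}$ such that $\prol1=1$ and
\begin{equation}\label{kos}
\res\prol=1,\qquad \partial h+h\partial=1-\prol\res,\qquad h\prol=0,\qquad h^2=0 .
\end{equation}
\end{theorem}

\begin{proof}
We first show that the matrix function $\partial=\iota(J):M\to\End(\wedge\g)$ splits at every $z\in M$. If $\langle J(z),\xi\rangle\ne0$ for some $\xi\in\g$, then exterior multiplication by $\xi/\langle J,\xi\rangle$ is a contracting homotopy near $z$, so $\partial$ splits at $z$. For $z\in Z$ we use induction on the dimension of the isotropy algebra $\h$.

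In Theorem~\ref{normalform} write $V=V^\h\oplus V'$, and put $Y=\m\times V^\h$ and $X=\m^*\times V'$. The points $y=(t,v_0)\in Y$ and $x=(s,v)\in X$ give coordinates $(y,x)\mapsto[\exp t,s,v_0+v]$ around $z$, defined on a product $Y_0\times B$ of small balls. In these coordinates
\[
\partial=\Ad_{\exp t}\circ\,\varphi(x)\circ\Ad_{\exp t}^{-1},\qquad \varphi(s,v)=\iota\bigl(s+J_V(v)\bigr).
\]
By Lemma~\ref{local}(i) and (ii), $\partial$ splits at $(0,x)$ if and only if $\varphi$ splits at $x$. As $\varphi$ is homogeneous of degree $2$, it remains to check the assumptions of Proposition~\ref{cone}.

(a) Let $x=(s,v)\in B\setminus\{0\}$. If $(0,x)\notin Z$, we have already seen that $\partial$ splits there. If $(0,x)\in Z$, then $s=0$, so $v$ is a nonzero vector in $V'$. The isotropy algebra of $(0,x)$ is then $\h_v\subsetneq\h$, and the induction hypothesis applies. For $\h=0$ this second case does not occur, which starts the induction.

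(b) Let $p(x)\in\im\varphi(x)$ for all $x\in B$. Take $\rho\in\Ci_c(Y_0\times B)$ equal to $1$ near $z$, and put $f=\rho\Ad_{\exp t}p(x)\in K$. At each point of $M$ the value of $f$ lies in the image of $\iota(J)$. Hence $\partial f=0$ and $f|_Z=0$, and (\ref{hyp}) gives $f=\partial u$. Setting $y=0$ we find $p=\varphi\,u(0,\cdot)$ near $0$.

So $\partial$ splits everywhere, and Lemma~\ref{local}(iii) with $\chi=1$ gives a continuous $\sigma:K\to K$ with $\partial\sigma\partial=\partial$. This identity survives three modifications. We replace $\sigma$ by its component of degree $+1$. On $K_0$ we compose it with $f\mapsto f-f(z)$, for a fixed $z\in Z$. Finally we average it over $G$. Now $\sigma$ is equivariant and $\sigma1=0$.

The map $\beta=\partial\sigma$ is a projection onto $\im\partial$. Put
\[
h=(1-\beta)\,\sigma\beta .
\]
Then $\partial h=\beta$ and $h\partial=(1-\beta)\sigma\partial$. On $K_i$ with $i>0$, the map $1-\sigma\partial$ takes values in $\ker\partial=\im\partial$, so $h\partial=1-\beta$ there. On $K_0$ the projection $1-\beta$ has the same kernel as $\res$, so it equals $\prol\res$ for a continuous equivariant map $\prol$. Since $\res\beta=0$, $\beta(1-\beta)=0$ and $\beta1=0$, all the assertions follow.
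\end{proof}

\section{Quantum BRST reduction}\label{quantum}

From now on $\star$ is a star product on $M$ with a quantum moment map $\qJ$.

\subsection{The quantum BRST algebra}

Give the \emph{ghosts} $\xi^a$ degree $1$ and the \emph{antighosts} $\xi_a$ degree $-1$. Let them generate a Clifford algebra over $\K\fnu$, in which ghosts anticommute, antighosts anticommute, and $\xi_a\xi^b+\xi^b\xi_a=2\nu\delta_a^b$. The \emph{quantum BRST algebra} $(\A\fnu,*)$ is the tensor product of this algebra with $(\Ci(M)\fnu,\star)$. Writing ghosts to the left of antighosts, we identify $\A$ with $\wedge\g^*\otimes K$. The \emph{quantum BRST differential} is the odd derivation given by the supercommutator
\[
\qD=\nu^{-1}[\bm\theta,\cdot],\qquad \bm\theta=\qJ_a\xi^a-\tfrac14f_{ab}^c\,\xi^a\xi^b\xi_c .
\]
This is the algebra of \cite{BHW,H}; the trace term appearing there vanishes because $G$ is compact. Operators on $K$ are extended to $\A$ by the Koszul sign rule, with $\partial$ and $h$ odd. The relations (\ref{kos}) remain valid.

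\begin{lemma}\label{double}
We have $\qD^2=0$ and $\qD=\qce+2\qk$. Here $\qce$ is the Lie algebra cohomology differential of the representation $\qL$, and $\qk=\partial+O(\nu)$ is a continuous series $K_\bullet\fnu\to K_{\bullet-1}\fnu$ with $\qk^2=0$ which commutes with $\qL$. On $K_1\fnu$ it is given by $\qk(F\xi_a)=F\star\qJ_a$.
\end{lemma}

\begin{proof}
For $F\in\Ci(M)$ the Clifford relations give
\[
\qD F=\xi^a\qL_aF,\qquad \qD\xi^c=-\tfrac12f_{ab}^c\xi^a\xi^b,\qquad \qD\xi_b=2\qJ_b+f_{ab}^c\xi^a\xi_c .
\]
The derivation $\qD^2$ vanishes on these generators: on $F$ because $\qL$ is a representation, on $\xi^c$ by the Jacobi identity, and on $\xi_b$ by the Jacobi identity and $\qL_a\qJ_b=f_{ab}^c\qJ_c$.

Apply the Leibniz rule to $Fw$ with $w\in\wedge^k\g$, and move the new ghost to the left. The result is $\xi^a\qL_a(Fw)+2\qk(Fw)$, where
\[
\qk(Fw)=(F\star\qJ_a)\,\iota(\xi^a)w+\nu F\,q(w)
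\]
and $q:\wedge^k\g\to\wedge^{k-1}\g$ collects the Clifford contractions. We only need to know that $q=0$ for $k\le1$. Together with the formula for $\qD\xi^c$ this gives $\qD=\qce+2\qk$. Sorting the equation $\qD^2=0$ by the number of ghosts yields $\qk^2=0$ and $\qL_a\qk=\qk\qL_a$.
\end{proof}

\subsection{Computation of the quantum BRST cohomology}

The first conjugation identifies the quantum Koszul complex with the classical one.

\begin{proposition}\label{T}
The continuous series $T=1+(\qk-\partial)h$ on $K\fnu$ is invertible, and $\qk T=T\partial$. The \emph{deformed restriction map} $\qres=\res T^{-1}$ satisfies $\qres\prol=1$, and its kernel in $K_0\fnu$ is the left ideal $\qk K_1\fnu$ generated by the $\qJ_a$.
\end{proposition}

\begin{proof}
We have $T=1+O(\nu)$. Since $\qk\prol=0$ and $\partial h\partial=\partial$,
\[
\qk T=\qk(1-\partial h)=\qk h\partial=T\partial .
\]
Further $T\prol=\prol$, because $h\prol=0$. The kernel is $T\partial K_1\fnu=\qk TK_1\fnu=\qk K_1\fnu$.
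\end{proof}

As $\qL$ commutes with $\qk$, it preserves the kernel of $\qres$. It therefore descends to a representation
\[
\qL^z_a=\qres\qL_a\prol
\]
on $\Ci(Z)\fnu$, which deforms the classical one. Let $\qd=d+O(\nu)$ be its differential on $C^\bullet\fnu$, where $C^\bullet=\wedge^\bullet\g^*\otimes\Ci(Z)$. The map $\qres$ intertwines the representations and annihilates $\im\qk$, so that $\qres\qD=\qd\qres$. The second conjugation now gives the main theorem.

\begin{theorem}\label{main}
There are continuous series $\qPhi:C^\bullet\fnu\to\A^\bullet\fnu$ and $\qH:\A^\bullet\fnu\to\A^{\bullet-1}\fnu$ such that
\[
(C^\bullet\fnu,\qd)\ \underset{\qPhi}{\overset{\qres}{\leftrightarrows}}\ (\A^\bullet\fnu,\qD),\ \qH
\]
is a contraction. That is, $\qres$ and $\qPhi$ are chain maps, $\qres\qPhi=1$ and $\qD\qH+\qH\qD=1-\qPhi\qres$. The side conditions $\qH^2=0$, $\qH\qPhi=0$ and $\qres\qH=0$ hold as well.
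\end{theorem}

\begin{proof}
Consider the following operators on $\A\fnu$:
\[
\qD_0=\prol\qd\res+2\partial,\qquad \Psi=\prol\qres+\partial h+\tfrac12h\qD .
\]
By (\ref{kos}), the triple $(\res,\prol,\frac12h)$ is a contraction of $(\A\fnu,\qD_0)$ onto $(C\fnu,\qd)$ with all side conditions. From $\res\partial=0$, $\res h=0$ and $\partial\prol=0$ we get
\[
\res\Psi=\qres,\qquad \Psi\qD=\prol\qd\qres+\partial h\qD=\qD_0\Psi .
\]
The constant term of $\Psi$ is $1+\frac12h\delta$, where $\delta$ is the constant term of $\qce$. The operator $h\delta$ raises the number of ghosts and is therefore nilpotent. So $\Psi$ is invertible, and we may take $\qPhi=\Psi^{-1}\prol$ and $\qH=\frac12\Psi^{-1}h\Psi$.
\end{proof}

\subsection{The reduced star product}

Since $\qD$ is a derivation, its cohomology is a graded associative algebra. Theorem~\ref{main} transports this structure to the cohomology of $\qd$:
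\begin{equation}\label{product}
[\alpha]*[\alpha']=\bigl[\qres(\qPhi\alpha*\qPhi\alpha')\bigr].
\end{equation}

\begin{lemma}\label{degreezero}
Let $f,f'\in\Ci(Z)\fnu$ be $\qd$-closed, with constant terms $f_0,f_0'$. Then
\begin{equation}\label{star}
f*f'=\qres(\prol f\star\prol f').
\end{equation}
The unit is $1$, and we have $f*f'=f_0f_0'+O(\nu)$ and $f*f'-f'*f=\nu\{f_0,f_0'\}+O(\nu^2)$, where the bracket is that of $\Ci(\Mred)$.
\end{lemma}

\begin{proof}
From $\Psi\prol=\prol+\frac12h\qce\prol$ we get $\qPhi=\prol-\frac12\Psi^{-1}h\qce\prol$. Neither $\Psi$ nor $\Psi^{-1}$ lowers the number of ghosts. Hence every term of $\qPhi f-\prol f$ contains a ghost and, having total degree $0$, also an antighost. In a product, the ghosts of the left factor and the antighosts of the right factor are never contracted. So $\qPhi f*\qPhi f'$ differs from $\prol f\star\prol f'$ by terms containing ghosts and antighosts, and these are killed by $\qres$. This proves (\ref{star}).

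The other assertions follow from (\ref{star}). Indeed $\prol1=1$, $\qres=\res+O(\nu)$, and $\prol f_0$, $\prol f_0'$ are invariant extensions of the invariant functions $f_0$, $f_0'$.
\end{proof}

To obtain a star product on $\Mred$ it remains to identify the $\qd$-closed functions with $\Ci(Z)^G\fnu$.

\begin{corollary}\label{strong}
If $\star$ is strongly invariant, then $\qd=d$. Formula (\ref{product}) makes $\mathrm H^\bullet(\g,\Ci(Z))\fnu$ a graded associative algebra, and (\ref{star}) is a continuous star product on $\Ci(\Mred)$. In particular, $\Mred$ admits a continuous star product.
\end{corollary}

\begin{proof}
The representation $\qL=L$ commutes with $\qk$, $\partial$ and $h$, hence with $T$. Thus $\qL^z_a=\res L_aT^{-1}\prol=\res L_a\prol$ is the classical representation. Now apply Lemma~\ref{degreezero} and, for the last assertion, Theorem~\ref{fedosov}.
\end{proof}

\begin{proposition}\label{semisimple}
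Let $G$ be semisimple, and let $\star$ be any star product with a quantum moment map. There is an invertible continuous series $S=1+O(\nu)$ on $\Ci(Z)\fnu$ which maps $\Ci(Z)^G\fnu$ onto the $\qd$-closed functions. The formula $S^{-1}(Sf*Sf')$ defines a continuous star product on $\Ci(\Mred)$.
\end{proposition}

\begin{proof}
Evaluation at the identity identifies $(C^\bullet,d)$ with the complex of equivariant forms in $\Omega^\bullet(G)\widehat\otimes\,\Ci(Z)$. Let $\Gamma$ be the Green operator of a bi-invariant metric on $G$. The operator $\kappa=d^*\Gamma\otimes1$ is continuous and preserves equivariant forms. Since $G$ is semisimple it has no nonzero harmonic $1$-forms, so $d\kappa+\kappa d=1$ on $C^1$.

Put $R=1+\kappa(\qd-d)=1+O(\nu)$. On $C^0\fnu$ we have
\[
dR=d\kappa\qd=(1-\kappa d)\qd=R\qd .
\]
As $R$ is invertible in degrees $0$ and $1$, its inverse $S$ in degree $0$ maps $\ker d$ onto $\ker\qd$. Finally $S1=1$, because $\qd1=d1=0$, and Lemma~\ref{degreezero} completes the proof.
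\end{proof}

\begin{remark}
In \cite{H} the last proposition is worded for Poisson manifolds, for which a Koszul contraction is constructed there when $J$ is real analytic in suitable charts. The constructions of this section use only the conclusion of Theorem~\ref{contraction}. They therefore cover that situation too if, as in \cite{H}, one quotes two theorems of \cite{BS}: a closed real analytic set has a continuous linear extension operator, and multiplication by a real analytic matrix has a continuous linear right inverse on its image. After patching, these give an extension operator $\epsilon$ for $Z$ and a right inverse $\sigma'$ of $\partial$ on $\im\partial$. Put $\sigma=\sigma'(1-\epsilon\res)$ on $K_0$ and, recursively, $\sigma=\sigma'(1-\sigma\partial)$ on $K_i$. Then $\partial\sigma\partial=\partial$, and the proof of Theorem~\ref{contraction} ends as before. Our elementary construction of $\sigma$ is for symplectic manifolds, the setting of the main theorem.
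\end{remark}

\end{document}
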